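\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bt}{\mathbf t}
\newcommand{\Pf}{\operatorname{Pf}}

\title{From the Kac--Wakimoto hierarchies to the BKP Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xie wrote every $\tau$-function of the BKP hierarchy as a Pfaffian. By a theorem of Alexandrov, this formula also covers KdV once the times are halved. We determine how far the formula reaches. For every principal Kac--Wakimoto hierarchy, simply laced or twisted, we find all changes of times that turn all its $\tau$-functions into BKP Pfaffians. Such changes exist exactly in types $A_1^{(1)}$, $A_3^{(1)}$, $D_N^{(1)}$, $A_N^{(2)}$ and $D_N^{(2)}$. They are linear, and the first BKP equation already forces the list. In rank at least two they correspond, up to scaling, to certain orbits of weights of length at most one. For KdV they form an irreducible threefold, on which Alexandrov's rescaling and the $4$-reduction of BKP are two different points. In particular, the $r$-th Gelfand--Dickey hierarchy solves BKP only for $r=2$ and $r=4$.
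\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Date, Jimbo, Kashiwara and Miwa introduced the BKP hierarchy in \cite{DJKM1} as the orthogonal counterpart of KP. Its $\tau$-functions depend on the odd times $\bt=(t_1,t_3,\dots)$, and Pfaffians take the place of determinants. Pfaffian formulas were given by Shigyo \cite{Sh} for the expansion coefficients and by Kac and van de Leur \cite{KL1} for the polynomial solutions. Xie \cite{X} treated all Schubert cells of the orthogonal Grassmannian. In his description, a $\tau$-function in the cell of a strict partition $\lambda$ is a multiple of
\begin{equation}\label{eq:Xie}
\Pf W_\lambda(\bt)=Q_\lambda(\bt)+\sum_{\mu\supsetneq\lambda}c_\mu Q_\mu(\bt).
\end{equation}
Here $Q_\mu$ are the Schur $Q$-functions, and $W_\lambda$ is an explicit skew-symmetric matrix built from the two-row functions $Q_{i,j}$ and the free coordinates $r_{ij}$ of the cell.

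This formula applies beyond BKP. Alexandrov \cite{A} proved that $\tau(\bt/2)$ solves BKP for every KdV $\tau$-function $\tau$, and he left the higher Gelfand--Dickey hierarchies for later work. Xie proposed to explain this by the isomorphism $A_1^{(1)}\cong D_2^{(2)}$, and pointed to the other low rank coincidences as a further problem. Zabrodin \cite{Z} recently proved a difference analogue of Alexandrov's theorem. Each of these works concerns one substitution. We ask for all of them: which hierarchies have all their $\tau$-functions of the form \eqref{eq:Xie}, and in which times?

To state the answer we need some notation. Let $X=X_N^{(\rho)}$ be an affine type, with $X_N$ of type $A$, $D$ or $E$ and $\rho\in\{1,2,3\}$. We call $N$ the rank. Let $L$ be the root lattice of $X_N$, with roots of square length $2$, and let $L^*$ be the weight lattice. Let $\sigma$ be the Coxeter element, twisted if $\rho>1$. Denote its order by $h$ and put $\eta=e^{2\pi i/h}$. The times of the principal Kac--Wakimoto hierarchy of type $X$ are the coordinates on
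\[
\mathcal T=\Big\{s(p)=\sum_{m\ge1}s_mp^m\ :\ s_m\in L\otimes\C,\ \ \sigma s_m=\eta^{-m}s_m\Big\}.
\]
Type $A_{r-1}^{(1)}$ gives the $r$-th Gelfand--Dickey hierarchy. There $\sigma e_a=e_{a+1}$ for $a\in\Z/r$, and $s_m=T_m\sum_a\eta^{am}e_a$, where $T_m$ ($r\nmid m$) are the usual KP times.

\begin{definition}
A \emph{change of times} is a nonzero map $s=s(\bt)$ whose coordinates are formal power series without constant term. It is \emph{Pfaffian} if $\tau(s(\bt))$ solves the BKP hierarchy for every polynomial $\tau$-function $\tau$ of type $X$. Equivalently, each $\tau(s(\bt))$ is a scalar multiple of a Pfaffian \eqref{eq:Xie}.
\end{definition}

\begin{theorem}\label{thm:main}
A Pfaffian change of times exists if and only if $X$ is one of
\[
A_1^{(1)},\qquad A_3^{(1)},\qquad D_N^{(1)},\qquad A_N^{(2)},\qquad D_N^{(2)}.
\]
Every Pfaffian change is linear, that is, $s=\sum_{n\ \mathrm{odd}}t_nv_n$ with $v_n\in\mathcal T$.
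\end{theorem}

The next two theorems list these changes. Call a $\sigma$-orbit in $L^*\setminus\{0\}$ \emph{admissible} if it has the form $\{\pm\omega_1,\dots,\pm\omega_\ell\}$, with $2\ell$ distinct elements, and
\begin{equation}\label{eq:adm}
\sum_{i=1}^{\ell}(\omega_i,x)^2\le(x,x)\qquad\text{for all }x\in L\otimes\mathbb R.
\end{equation}

\begin{theorem}\label{thm:higher}
For $N\ge2$, the Pfaffian changes of times are exactly
\begin{equation}\label{eq:higher}
s(p)=\sum_{n\ \mathrm{odd}}t_n\,(cp^d)^n\sum_{j=0}^{\ell-1}\eta^{jdn}\sigma^j\omega,\qquad d=\frac h{2\ell},
\end{equation}
where $c\in\C^*$ and $\omega$ lies in an admissible orbit of size $2\ell$. Up to the scaling $t_n\mapsto c^nt_n$ they correspond bijectively to the admissible orbits, which are listed in Lemma~\ref{lem:orbits}.
\end{theorem}

\begin{theorem}\label{thm:KdV}
For KdV, the Pfaffian changes of times are exactly
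\begin{equation}\label{eq:KdV}
2\sum_{m\ \mathrm{odd}}T_mp^m=\sum_{n\ \mathrm{odd}}(x^n+y^n)\,t_n,\qquad
x+y=\frac{\kappa p}{1+\nu p^2},\qquad xy=\frac{b_0+b_1p^2}{1+\nu p^2},
\end{equation}
where $(\kappa,\nu,b_0,b_1)\in\C^4$ lies on the irreducible threefold
\begin{equation}\label{eq:threefold}
2(b_1-\nu b_0)^2=\kappa^2(b_1+\nu b_0),\qquad\kappa\ne0.
\end{equation}
Different points give different changes.
\end{theorem}

Alexandrov's theorem is the point $(1,0,0,0)$. The $4$-reduction of BKP is the point $(\sqrt2,0,0,1)$. So the identification of the two in \cite{X} needs a correction, which we give in Remark~\ref{rem:four}.

The lists do not grow if only the first BKP equation is imposed. Let
\[
P_0(D)=D_1^6-5D_1^3D_3-5D_3^2+9D_1D_5,
\]
and let $D_v$ denote the Hirota derivative along $v\in\mathcal T$.

\begin{theorem}\label{thm:rigid}
Let $v_1,v_3,v_5\in\mathcal T$ with $v_1\ne0$. Suppose that
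\begin{equation}\label{eq:first}
P_0(D_{v_1},D_{v_3},D_{v_5})\,\tau\cdot\tau=0
\end{equation}
for all polynomial $\tau$-functions of type $X$. Then $(v_1,v_3,v_5)$ extends to a unique Pfaffian change of times.
\end{theorem}

As an application we settle the case of the Gelfand--Dickey hierarchies.

\begin{corollary}\label{cor:GD}
The $r$-th Gelfand--Dickey hierarchy has a Pfaffian change of times only for $r=2,4$. For $r=4$ there are exactly two up to scaling:
\begin{equation}\label{eq:GD}
\text{\rm(a)}\quad T_n=\cos\frac{n\pi}4\;t_n,\qquad\qquad\text{\rm(b)}\quad T_{2n}=\frac{t_n}2 ,
\end{equation}
where $n$ is odd and all other times are zero.
\end{corollary}

The existence part of Theorem~\ref{thm:higher} is essentially classical. Types $A_N^{(2)}$, $D_N^{(2)}$ and $D_N^{(1)}$ are reductions of the one- and two-component BKP hierarchies \cite{DJKM2,JM}; see also \cite{LWZ,CM,KL2}. The remaining cases follow from $A_3=D_3$ and triality. We include a short uniform proof. Some particular reductions of BKP to KdV are also known; see \cite{DJKM2} and the discussion in \cite{A,MMNO}. To our knowledge, the completeness of the lists, the non-existence in all other types, the full family \eqref{eq:threefold} and Theorem~\ref{thm:rigid} are new. The values $r=2,4$ parallel the classical fact that hyperelliptic and tetragonal Jacobians are Prym varieties \cite{Mu,R}, which we do not use.

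The paper is arranged as follows. Section~\ref{sec:back} reduces the problem to Hirota's multi-soliton conditions. Section~\ref{sec:constr} constructs the changes. Section~\ref{sec:iso} contains the main step: from \eqref{eq:first} we build an isometric embedding of $L$ which is compatible with all automorphisms of the field of Puiseux series. Section~\ref{sec:class} deduces the classification. Section~\ref{sec:GD} treats the Gelfand--Dickey hierarchies.

\section{The Kac--Wakimoto and BKP hierarchies}\label{sec:back}

\subsection{The Kac--Wakimoto hierarchies}
We recall the principal construction of the basic representation; see \cite{KKLW,Le} and \cite[Chapter 14]{K}. Let $\C[s]$ be the ring of polynomials in the coordinates of $\mathcal T$. For a root $\alpha$ put
\[
(X_\alpha(p)\tau)(s)=e^{(\alpha,s(p))}\tau(s-[\alpha,p]),\qquad
[\alpha,p]_m=\frac{p^{-m}}m\sum_{j=0}^{h-1}\eta^{jm}\sigma^j\alpha .
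\]
The coefficients of these vertex operators, the coordinates, the partial derivatives and the identity span the derived affine algebra $\mathfrak g$ of type $X$. The module $\C[s]$ is its basic representation. The coefficients of the $X_\alpha$ generate a non-central graded ideal, hence all of $\mathfrak g$.

The element $\sigma$ has no nonzero fixed vector, so $\sum_j\sigma^j=0$. It follows that
\begin{equation}\label{eq:A}
X_\alpha(p)e^{(\beta,s(q))}=A_{\alpha\beta}(p,q)\,e^{(\alpha,s(p))+(\beta,s(q))},\qquad
A_{\alpha\beta}(p,q)=\prod_{j=0}^{h-1}(p-\eta^jq)^{(\sigma^j\alpha,\beta)},
\end{equation}
expanded in $q/p$. Locality of the vertex operators gives $A_{\alpha\beta}(p,q)=A_{\beta\alpha}(q,p)$. In particular,
\begin{equation}\label{eq:A0}
A_{\alpha\beta}(p,0)=A_{\alpha\beta}(0,q)=1 .
\end{equation}

The \emph{polynomial $\tau$-functions} are the nonzero multiples of the elements in the orbit of $1$ under the Kac--Moody group. Since $\C[s]$ is integrable, the products $\tau(s)\tau(s')$ span
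\[
\mathcal M=U(\mathfrak g)(1\otimes1)\subset\C[s,s'].
\]
The Kac--Wakimoto hierarchy \cite{KW} consists of the Hirota equations satisfied by these polynomials. Its power series solutions are the \emph{formal $\tau$-functions}.

The space $\mathcal M$ is stable under simultaneous translation of $s$ and $s'$. Therefore allowing a constant term in a change of times would give nothing new.

\subsection{The BKP hierarchy}
Define $q_j$ by $\sum_j q_j(\bt)z^j=\exp\sum_{n\text{ odd}}t_nz^n$, and put $\tilde D=(D_1,D_3/3,\dots)$. The BKP hierarchy \cite{DJKM1} is the system $P(D)\tau\cdot\tau=0$, where $P$ runs over the coefficients of
\begin{equation}\label{eq:BKP}
\sum_{j\ge1}q_j(2\mathbf u)\,q_j(-2\tilde D)\,e^{\sum u_nD_n}
\end{equation}
as a series in $\mathbf u=(u_1,u_3,\dots)$. We call their linear combinations \emph{BKP polynomials}. Write $\theta(x,y)=(x-y)/(x+y)$. We use three standard facts.

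First, the coefficient of $u_1u_5$ in \eqref{eq:BKP} is a multiple of $P_0$. If $k_n=x_1^n+\dots+x_4^n$, then
\begin{equation}\label{eq:stair}
P_0(k)=45\prod_{1\le i<j\le4}(x_i+x_j),
\end{equation}
because both sides equal $45$ times the Schur polynomial of shape $(3,2,1)$.

Second, for indeterminates $a_i,x_i,y_i$, the soliton
\begin{equation}\label{eq:sol}
\sum_{I\subset\{1,\dots,M\}}\ \prod_{\substack{i,j\in I\\ i<j}}B_{ij}\ \prod_{i\in I}a_ie^{\sum_n(x_i^n+y_i^n)t_n},\qquad
B_{ij}=\prod_{a\in\{x_i,y_i\}}\prod_{b\in\{x_j,y_j\}}\theta(a,b),
\end{equation}
solves BKP \cite{DJKM1}.

Third, every solution satisfies Miwa's equation \cite{Mi}
\begin{equation}\label{eq:Miwa}
\theta_{12}\theta_{13}\theta_{23}\,\tau\tau_{123}=\theta_{23}\tau_1\tau_{23}-\theta_{13}\tau_2\tau_{13}+\theta_{12}\tau_3\tau_{12}.
\end{equation}
Here $\theta_{ij}=\theta(z_i,z_j)$, and a subscript $i$ on $\tau$ denotes the shift $t_n\mapsto t_n+2z_i^n/n$.

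\subsection{Reduction to solitons}

\begin{lemma}\label{lem:linear}
Every Pfaffian change of times is linear.
\end{lemma}

\begin{proof}
Let $f$ be a coordinate on $\mathcal T$ and $F(\bt)=f(s(\bt))$. The BKP equations are linear in $\tau(\bt)\tau(\bt')$, so they hold for the pull-back of every element of $\mathcal M$. Now $\mathcal M$ contains all powers of $f(s)+f(s')$. Hence $e^{aF}$ solves BKP for all $a\in\C$.

Insert $e^{aF}$ in \eqref{eq:Miwa} and expand in $a$. By the Vandermonde determinant, $F+F_{123}$ must equal one of the other three exponents, say $F_1+F_{23}$. Setting $z_3=0$ gives $F_{12}-F_1-F_2+F=0$. The operator $\exp(2\sum z^n\partial_n/n)-1$ is the product of $\sum z^n\partial_n/n$ and an invertible operator. So all second derivatives of $F$ vanish.
\end{proof}

Given $v_1,v_3,\ldots\in\mathcal T$ and a root $\alpha$, put
\[
k_n(\alpha,p)=(\alpha,v_n(p))\in p\,\C[[p]],\qquad k=(k_1,k_3,\dots).
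\]
The next lemma is a form of Hirota's multi-soliton condition \cite{H}.

\begin{lemma}\label{lem:soliton}
Let $P$ be a polynomial. The equation $P(D_{v_1},D_{v_3},\dots)\tau\cdot\tau=0$ holds for all polynomial $\tau$-functions if and only if, for all $M\ge0$ and all roots $\alpha_1,\dots,\alpha_M$,
\begin{equation}\label{eq:cond}
\sum_{I\subset\{1,\dots,M\}}A_IA_{I^c}\,P(k_I-k_{I^c})=0.
\end{equation}
Here $A_I=\prod_{i<j\text{ in }I}A_{\alpha_i\alpha_j}(p_i,p_j)$ and $k_I=\sum_{i\in I}k(\alpha_i,p_i)$. A linear change is Pfaffian if and only if \eqref{eq:cond} holds for all BKP polynomials $P$.
\end{lemma}

\begin{proof}
The space $\mathcal M$ is spanned by the coefficients of the series
\[
\prod_{i=1}^M\big(X_{\alpha_i}(p_i)\otimes1+1\otimes X_{\alpha_i}(p_i)\big)(1\otimes1).
\]
Apply the Hirota operator and set $s'=s$. By \eqref{eq:A}, the result is the left side of \eqref{eq:cond} times the invertible series $\exp\sum_i(\alpha_i,s(p_i))$. This proves the first claim. For the second, note that a Hirota expression which vanishes on $\mathcal M$ at $s=0$ vanishes at every $s$, by translation invariance.
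\end{proof}

\begin{remark}\label{rem:formal}
Suppose that each $v_n$ is a polynomial in $p$. This holds in \eqref{eq:higher}, and in \eqref{eq:KdV} when $\nu=0$. Then $\tau(s(\bt))$ is defined for every formal $\tau$-function. For a Pfaffian change, each BKP polynomial becomes an equation of the Kac--Wakimoto hierarchy. So all formal $\tau$-functions solve BKP as well.
\end{remark}

\begin{lemma}\label{lem:unique}
A Pfaffian change has $v_1\neq0$, and it is determined by $v_1$ and $v_3$.
\end{lemma}

\begin{proof}
For $M=1$, condition \eqref{eq:cond} says that $P(k(\alpha,p))=0$ for every even BKP polynomial $P$.

For $n\ge3$, the coefficient of $u_n^2$ in \eqref{eq:BKP} is $(4/n^2-4/n)D_n^2$ modulo $D_1,\dots,D_{n-2}$. So if $k_1(\alpha,p)=0$, all $k_n(\alpha,p)$ vanish.

For $n\ge5$, the coefficient of $u_1u_n$ is $(12/n-4)D_1D_n$ plus a polynomial in $D_1,\dots,D_{n-2}$. So if $k_1(\alpha,p)\ne0$, then $k_1$ and $k_3$ determine all $k_n$. Since the roots span $L$, the lemma follows.
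\end{proof}

\section{Construction of the Pfaffian changes}\label{sec:constr}

Let $K$ be the field of Puiseux series in $p$, which is the algebraic closure of $\C((p))$. The ring $K\otimes_\C K$ is a domain. For $a\in K$ we write $a$ for $a\otimes1$ and $a'$ for $1\otimes a$.

\subsection{Root lattices as sublattices of $\Z^n$}
A \emph{negative cycle} of length $\ell$ of a signed permutation is an orbit $\{\pm e_{1},\dots,\pm e_{\ell}\}$ of unit vectors. In the cases below, $L$ has a standard embedding in some $\Z^n$, and $\sigma$ extends to a signed permutation of order $h$ with one or two cycles, all negative. In type $A_N^{(2)}$, the extension is minus a permutation.
\[
\begin{array}{l|l|l|c}
X&\text{embedding}&\text{cycle lengths}&\text{number of cycles}\\\hline
A_3^{(1)}&A_3=D_3\subset\Z^3&(2,1)&2\\
D_4^{(1)}&\Z^4,\text{ in three ways}&(3,1)\text{ for each}&6\\
D_N^{(1)},\ N\ge5&\Z^N&(N-1,1)&2\\
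A_N^{(2)},\ N\text{ even}&\Z^{N+1}&(N+1)&1\\
A_3^{(2)}&\Z^4\text{ and }\Z^3&(3,1)\text{ and }(3)&3\\
A_N^{(2)},\ N\ge5\text{ odd}&\Z^{N+1}&(N,1)&2\\
D_N^{(2)},\ N\ge4&\Z^N&(N)&1
\end{array}
\]

\begin{lemma}\label{lem:orbits}
Let $N\ge2$. The admissible orbits are the orthogonal projections to $L\otimes\mathbb R$ of the cycles in this table, and the last column gives their number. The other types have none. Every nonzero weight has square length at least $2/3$.
\end{lemma}

\begin{proof}
The projection of a cycle is admissible by Bessel's inequality. Conversely, taking $x=\omega_1$ in \eqref{eq:adm} shows that $|\omega_1|^2\le1$, and that the $\omega_i$ are orthogonal if equality holds. The nonzero weights of square length at most $1$ are the following.
\begin{itemize}
\item In $A_N$: the projections $\pm\bar e_a$ of the unit vectors, of square length $N/(N+1)$.
\item In $D_N$, including $D_3=A_3$: the vectors $\pm e_a$, and for $N=4$ also their images under triality.
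\item In $E_6,E_7,E_8$: none, since the minimal square lengths are $4/3$, $3/2$, $2$.
\end{itemize}
In type $A_N^{(1)}$ the orbit of $\bar e_a$ does not contain $-\bar e_a$, so it is not admissible. In $D_4$, unit weights from different triality frames have product $\pm\frac12$. So an admissible orbit lies in one frame, which must be $\sigma$-stable. There are three stable frames for $\rho=1$, one for $\rho=2$ and none for $\rho=3$. The orbits that remain are those in the table.
\end{proof}

\begin{proposition}\label{prop:higher}
The changes \eqref{eq:higher} are Pfaffian.
\end{proposition}

\begin{proof}
Let $\omega$ be the projection of a unit vector $e_*\in\Z^n$. Call the cycle of $e_*$ the first cycle. For $e=\sigma^je_*$ put $x_e(p)=c(\eta^jp)^d$. If there is a second cycle $\{\sigma^j\tilde e\}$, of length $\tilde\ell$, put $x_e(p)=\varepsilon(\eta^jp)^{-h/(2\tilde\ell)}$ for $e=\sigma^j\tilde e$. We will let $\varepsilon\to0$. For KdV, this degeneration of BKP solitons appears in \cite{Z}.

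We have $x_{-e}=-x_e$, and each root is a sum $\alpha=e+f$ of two unit vectors. For the change \eqref{eq:higher} this gives
\[
k_n(\alpha,p)=\lim_{\varepsilon\to0}\,(x_e^n+x_f^n).
\]
Define $A_{ef}$ for unit vectors by the product in \eqref{eq:A}. If $e$ and $f=\sigma^ie$ lie in the first cycle, then
\[
A_{ef}(p,q)=\frac{p^d-(\eta^iq)^d}{p^d+(\eta^iq)^d}=\theta(x_e(p),x_f(q)).
\]
In the second cycle the same computation gives $A_{ef}=-\theta(x_e(p),x_f(q))$. For different cycles $A_{ef}=1$. So in every case
\[
\lim_{\varepsilon\to0}\theta(x_e(p),x_f(q))=\pm A_{ef}(p,q),
\]
with the minus sign exactly when $e$ lies in the second cycle.

Now $A_{\alpha\beta}$ is a product of four factors $A_{ef}$, in which each $e$ occurs twice, so the signs cancel. Thus the factors $B_{ij}$ of \eqref{eq:sol} tend to $A_{\alpha_i\alpha_j}(p_i,p_j)$. Take the coefficient of $a_1\cdots a_M$ in a BKP equation for \eqref{eq:sol} and let $\varepsilon\to0$. The result is \eqref{eq:cond}.
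\end{proof}

The numbers $\eta^{2jd}$, $0\le j<\ell$, are distinct. By the Vandermonde determinant, the change \eqref{eq:higher} is therefore nonzero and determines the orbit of $\omega$. Replacing $\omega$ by $\sigma\omega$ has the same effect as multiplying $c$ by $\eta^{-d}$.

\subsection{The KdV family}
Here $\sigma=-1$, and $A_{\alpha\alpha}=\theta(p,p')^2$ for the positive root $\alpha$. Since $X_{-\alpha}(p)=X_\alpha(-p)$, only this root is needed in \eqref{eq:cond}.

For $x,y\in K$ put $U=x+y$, $V=xy$ and
\begin{align*}
\Pi_\pm&=(x\pm x')(x\pm y')(y\pm x')(y\pm y')\\
&=(V-V')^2+U^2V'+U'^2V\pm UU'(V+V').
\end{align*}
Let $U=\kappa p/f$ and $V=b/f$, where $f=1+\nu p^2$ and $b=b_0+b_1p^2$. Then
\[
(ff')^2\,\Pi_\pm=(b_1-\nu b_0)^2(p^2-p'^2)^2+\kappa^2(p^2f'b'+p'^2fb)\pm\kappa^2pp'(bf'+b'f).
\]
Direct expansion also gives
\[
2(p^2f'b'+p'^2fb)-(p^2+p'^2)(bf'+b'f)=-(b_1+\nu b_0)(p^2-p'^2)^2 .
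\]
Combining these, we obtain
\begin{multline}\label{eq:identity}
(ff')^2\big[(p+p')^2\Pi_--(p-p')^2\Pi_+\big]\\
=2pp'(p^2-p'^2)^2\big[2(b_1-\nu b_0)^2-\kappa^2(b_1+\nu b_0)\big].
\end{multline}

\begin{proposition}\label{prop:KdV}
If \eqref{eq:threefold} holds, the change \eqref{eq:KdV} is Pfaffian.
\end{proposition}

\begin{proof}
Suppose first that $(b_0,b_1)\ne(0,0)$. Then $x$ and $y$ are nonzero and at most one of them is constant, so $\Pi_+\ne0$. By \eqref{eq:identity}, $\Pi_-/\Pi_+=A_{\alpha\alpha}$. Hence \eqref{eq:cond} follows from \eqref{eq:sol}, as in the previous proof.

For fixed $\kappa$ and $\nu$, equation \eqref{eq:threefold} defines a curve in the $(b_0,b_1)$-plane, so the origin is a limit of other points of this curve. After clearing denominators, each coefficient of \eqref{eq:cond} is a polynomial in $b_0,b_1$. So the condition also holds at the origin.
\end{proof}

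\section{From the first BKP equation to an isometry}\label{sec:iso}

In this section $v_1,v_3,v_5$ satisfy the hypotheses of Theorem~\ref{thm:rigid}. Thus \eqref{eq:cond} holds for $P=P_0$.

\subsection{Factorization of the phase shifts}
Call a root $\alpha$ \emph{active} if $k_1(\alpha,p)\ne0$. Active roots exist because $v_1\neq0$, and they generate $L$. Indeed, if an inactive root $\gamma$ is not orthogonal to an active root $\alpha$, then one of $\alpha\pm\gamma$ is an active root. So every root lies in the group generated by the active roots or is orthogonal to it. The second case is excluded because the root system is irreducible.

For an active root $\alpha$, define the unordered pair $x_\alpha,y_\alpha\in K$ by
\[
x_\alpha+y_\alpha=k_1,\qquad x_\alpha y_\alpha=\frac{k_1^3-k_3}{3k_1}.
\]
Condition \eqref{eq:cond} for $M=1$ determines $k_5$ from $k_1$ and $k_3$. Comparing with \eqref{eq:stair} at $x_3=x_4=0$, we get
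\begin{equation}\label{eq:k}
k_n(\alpha,p)=x_\alpha^n+y_\alpha^n,\qquad n=1,3,5.
\end{equation}
Call $\alpha$ \emph{regular} if $x_\alpha y_\alpha\ne0$ and \emph{resonant} otherwise. In the resonant case we take $y_\alpha=0$, so that $x_\alpha=k_1\in p\,\C[[p]]$.

\begin{lemma}\label{lem:factor}
The nonzero elements among the $x_\alpha,y_\alpha$ are not constant. Moreover, the following hold for active roots $\alpha,\beta$.
\begin{enumerate}
\item If $\alpha$ or $\beta$ is regular, then $A_{\alpha\beta}(p,p')=\prod\theta(a,b')$. Here $a$ runs over the nonzero members of the pair $x_\alpha,y_\alpha$, and $b$ over those of $x_\beta,y_\beta$.
\item One can attach an element $g_\alpha\in K\setminus\C$ to each resonant root so that, whenever $\alpha$ and $\beta$ are both resonant,
\[
A_{\alpha\beta}(p,p')=\theta(x_\alpha,x_\beta')\,\theta(g_\alpha,g_\beta').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
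For $M=2$, condition \eqref{eq:cond} reads $A_{\alpha\beta}P_0(k+k')+P_0(k-k')=0$, where $k=k(\alpha,p)$ and $k'=k(\beta,p')$. Apply \eqref{eq:stair} and cancel $45k_1k_1'$. This gives
\begin{equation}\label{eq:two}
A_{\alpha\beta}\prod(a+b')=\prod(a-b'),
\end{equation}
with products over all four pairs.

Suppose that $x_\alpha\in\C^*$. Then $y_\alpha=k_1-x_\alpha$ is not constant. For $\beta=\alpha$, the right side of \eqref{eq:two} vanishes and the left side does not. This contradiction proves the first assertion.

If $\alpha$ or $\beta$ is regular, no factor in \eqref{eq:two} vanishes. A zero member of a pair contributes $(\pm1)^2=1$ to the product of the $\theta(a,b')$. This proves (1).

Now take three resonant roots $\alpha_i$. Put $x_i=x_{\alpha_i}(p_i)$, $\theta_{ij}=\theta(x_i,x_j)$ and $A_{ij}=A_{\alpha_i\alpha_j}(p_i,p_j)$. Apply \eqref{eq:stair} with $x_4=0$ to condition \eqref{eq:cond} for $M=3$, and divide by $90x_1x_2x_3\prod_{i<j}(x_i+x_j)$. We obtain
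\[
A_{12}A_{13}A_{23}=A_{12}\theta_{13}\theta_{23}-A_{13}\theta_{12}\theta_{23}+A_{23}\theta_{12}\theta_{13}.
\]
In terms of $C_{\alpha\beta}=A_{\alpha\beta}/\theta(x_\alpha,x_\beta')$, this is
\begin{equation}\label{eq:three}
C_{12}C_{13}C_{23}=C_{12}-C_{13}+C_{23}.
\end{equation}
By \eqref{eq:A0}, $C_{\alpha\beta}(p,0)=1$ and $C_{\alpha\beta}(0,p')=-1$, so $C_{\alpha\beta}$ is not constant. Hence $G_{\alpha\beta}=(1+C_{\alpha\beta})/(1-C_{\alpha\beta})$ is defined and nonzero. Equation \eqref{eq:three} becomes $G_{13}=G_{12}G_{23}$.

Fix a resonant root $\gamma$. The numerators and denominators of the finitely many $G_{\alpha\gamma}$ are nonzero elements of $K\otimes\C[p,x_\gamma]$. They stay nonzero under a general homomorphism $\C[p,x_\gamma]\to\C$. Let $g_\alpha\in K^*$ be the resulting value of $G_{\alpha\gamma}$. Then $G_{\alpha\beta}=g_\alpha/g_\beta'$, that is, $C_{\alpha\beta}=\theta(g_\alpha,g_\beta')$. Finally, $g_\alpha\notin\C$ because $C_{\alpha\alpha}\ne0$.
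\end{proof}

\subsection{The isometry}
Let $\mathcal E$ be the real vector space spanned by symbols $[a]$ and $[a]_*$ for $a\in K\setminus\C$, subject to $[-a]=-[a]$ and $[-a]_*=-[a]_*$. We declare the symbols to be unit vectors, orthogonal to each other unless they are equal or opposite. The group $\Gamma$ of all $\C$-algebra automorphisms of $K$ acts on $\mathcal E$ by isometries. No continuity is required of these automorphisms. Put
\[
\pi(\alpha)=[x_\alpha]+[y_\alpha]\quad(\alpha\text{ regular}),\qquad
\pi(\alpha)=[x_\alpha]+[g_\alpha]_*\quad(\alpha\text{ resonant}).
\]

\begin{proposition}\label{prop:key}
The map $\pi$ extends to a linear isometry $L\otimes\mathbb R\to\mathcal E$, which sends $L$ to integer combinations of symbols. For $\phi\in\Gamma$ we have:
\begin{enumerate}
\item if $\phi(p)=\eta^jp$, then $\phi\circ\pi=\pi\circ\sigma^j$;
\item if $\phi(p)^h\ne p^h$, then $\phi\pi(L)$ is orthogonal to $\pi(L)$.
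\end{enumerate}
\end{proposition}

\begin{proof}
The derivation $\partial=d/dp$ of $K$ has kernel $\C$. Consider the ring homomorphism
\[
K\otimes K\to K[[\varepsilon]],\qquad a\otimes b\mapsto e^{\varepsilon\partial}(a)\,\phi(b).
\]
For $a,b\notin\C$, the image of $a\mp b'$ has order $1$ in $\varepsilon$ if $a=\pm\phi(b)$, and order $0$ otherwise. Clear denominators in Lemma~\ref{lem:factor}, apply this homomorphism and compare orders. For active roots $\alpha,\beta$ we get
\[
(\pi\alpha,\phi\pi\beta)=
\begin{cases}(\alpha,\sigma^j\beta)&\text{if }\phi(p)=\eta^jp,\\0&\text{if }\phi(p)^h\ne p^h.\end{cases}
\]
The active roots generate $L$. So the case $\phi=\mathrm{id}$ gives the extension of $\pi$, and the displayed formula then holds on all of $L$. This proves (2). In case (1), the vectors $\phi\pi\beta$ and $\pi\sigma^j\beta$ both have square length $|\beta|^2$, and their product is also $|\beta|^2$. Hence they are equal.
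\end{proof}

Since $K$ is algebraically closed of characteristic zero, we may use two facts from field theory:
\begin{itemize}
\item[(G1)] $\Gamma$ acts transitively on $K\setminus\C$;
\item[(G2)] for any field $\C\subset F\subset K$, the fixed field of $\operatorname{Aut}(K/F)$ is $F$.
\end{itemize}

\section{Classification of the Pfaffian changes}\label{sec:class}

We keep the hypotheses and notation of Section~\ref{sec:iso}.

\subsection{Rank at least two}

\begin{proposition}\label{prop:classhigher}
If $N\ge2$, then $v_1,v_3,v_5$ are the first three vectors of a change \eqref{eq:higher}.
\end{proposition}

\begin{proof}
For $a\in K\setminus\C$ define $\omega_a\in L^*$ by $(\omega_a,\alpha)=([a],\pi\alpha)$. Then $\omega_{-a}=-\omega_a$, and the set $\Sigma=\{a:\omega_a\ne0\}$ is finite and nonempty. Summing over one element of each pair $\pm a$ in $\Sigma$, we have
\begin{equation}\label{eq:vn}
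v_n=\sum_{\pm a}a^n\omega_a\quad(n=1,3,5),\qquad\qquad\sum_{\pm a}(\omega_a,x)^2\le(x,x).
\end{equation}
The first formula holds by \eqref{eq:k}, since both sides have the same product with each active root. The second is Bessel's inequality.

\emph{Step 1: if $a$ and $\phi(a)$ lie in $\Sigma$, then $\phi(p)^h=p^h$.} The projections of the unit vector $[\phi(a)]$ to the spans of $\pi(L)$ and $\phi\pi(L)$ have square lengths $|\omega_{\phi(a)}|^2$ and $|\omega_a|^2$. By Lemma~\ref{lem:orbits}, their sum is at least $4/3$. So the two spans are not orthogonal, and the claim follows from Proposition~\ref{prop:key}(2).

\emph{Step 2: the map $a\mapsto\omega_a$ is a bijection from $\Sigma$ to an admissible orbit.} By Proposition~\ref{prop:key}(1),
\begin{equation}\label{eq:equiv}
\phi(p)=\eta^jp\quad\Longrightarrow\quad\omega_{\phi(a)}=\sigma^j\omega_a .
\end{equation}
Together with Step 1 and (G1), this shows that the image is exactly one $\sigma$-orbit. The image is stable under $-1$. Suppose that $\omega_a=\omega_b\neq0$ with $a\ne b$. Then also $a\ne-b$, and \eqref{eq:vn} gives $2|\omega_a|^4\le|\omega_a|^2$. This contradicts $|\omega_a|^2\ge2/3$. So the map is injective, and \eqref{eq:vn} gives \eqref{eq:adm}.

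\emph{Step 3: the elements of $\Sigma$ are monomials.} Let the orbit have size $2\ell$, put $d=h/(2\ell)$, and fix $a\in\Sigma$. By Steps 1 and 2 and \eqref{eq:equiv}, an automorphism $\phi$ fixes $a$ if and only if $\phi(p)=\eta^jp$ with $2\ell\mid j$. This means exactly that $\phi$ fixes $p^d$. By (G2), $\C(a)=\C(p^d)$, so $a$ is a M\"obius function of $p^d$.

We have $\sigma^\ell\omega_a=-\omega_a$. So an automorphism with $\phi(p)=\eta^\ell p$ changes the signs of both $a$ and $p^d$. The M\"obius function is therefore odd, which gives $a=cp^{\pm d}$. By \eqref{eq:vn} and \eqref{eq:equiv},
\[
v_n=\sum_{j=0}^{\ell-1}\big(c(\eta^jp)^{\pm d}\big)^n\sigma^j\omega_a,\qquad n=1,3,5.
\]
Since $v_1$ is a nonzero power series, the exponent is $+d$.
\end{proof}

\subsection{Rank one}
In rank one there are weights of square length $1/2$, so Step 1 above fails. This leaves room for a continuous family.

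\begin{proposition}\label{prop:classKdV}
For KdV, $v_1,v_3,v_5$ are the first three vectors of a change \eqref{eq:KdV} satisfying \eqref{eq:threefold}.
\end{proposition}

\begin{proof}
Let $\alpha$ be the positive root. We drop the index $\alpha$ and put $U=x+y$, $V=xy$. By Proposition~\ref{prop:key}, $(\pi\alpha,\phi\pi\alpha)$ is always even, and $\phi$ fixes $\pi\alpha$ if and only if it fixes $p$. We first show that
\begin{equation}\label{eq:deg2}
(1:U:V)=(f_0:f_1:f_2)
\end{equation}
for polynomials $f_i(p)$ of degree at most $2$ without a common factor.

Suppose that $\alpha$ is regular. Then $x^2\ne y^2$, because $|\pi\alpha|^2=2$. An automorphism fixes $\pi\alpha$ if and only if it preserves the set $\{x,y\}$. So $\C(U,V)=\C(p)$ by (G2).

By evenness, an automorphism that maps one of $x^2,y^2$ into $\{x^2,y^2\}$ preserves this set. By (G2), $\C(x^2)=\C(y^2)$, so $y^2=m(x^2)$ for a M\"obius map $m\neq\mathrm{id}$. Applying an automorphism with $\phi(x)=y$ gives $x^2=m(y^2)$. Thus $m$ is an involution, and there is a nontrivial relation
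\[
c_2x^2y^2+c_1(x^2+y^2)+c_0=0,\qquad\text{that is,}\qquad c_2V^2+c_1(U^2-2V)+c_0=0.
\]
So $p\mapsto(1:U:V)$ is birational onto a line or a conic. This gives \eqref{eq:deg2}.

Suppose that $\alpha$ is resonant, so that $U=x$ and $V=0$. Now (G2) gives $\C(x,g)=\C(p)$. By evenness, $\phi(x)=x$ implies $\phi(g)=\pm g$, so $g^2\in\C(x)$. Hence $x$ is a rational function of $p$ of degree at most $2$. This again gives \eqref{eq:deg2}.

The series $k_1$ and $k_3$ are odd in $p$, so $U$ is odd and $V$ is even. Therefore
\[
(f_0(-p),\,-f_1(-p),\,f_2(-p))=\pm(f_0,f_1,f_2).
\]
With the minus sign, $f_0$ and $f_2$ would vanish at $0$ and $f_1$ would not, so $U$ would have a pole at $0$. Hence $f_0,f_2$ are even and $f_1=\kappa p$ with $\kappa\ne0$. Since $U\in p\,\C[[p]]$, we have $f_0(0)\ne0$, and we may assume $f_0(0)=1$. So $U$ and $V$ have the form in \eqref{eq:KdV}. Finally, \eqref{eq:two} and \eqref{eq:identity} give \eqref{eq:threefold}.
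\end{proof}

\subsection{Proofs of Theorems \ref{thm:main}--\ref{thm:rigid}}
Let $v_1\neq0$, $v_3$, $v_5$ satisfy \eqref{eq:first}. By Propositions~\ref{prop:classhigher} and~\ref{prop:classKdV}, they are the first three vectors of one of the listed changes. That change is Pfaffian by Propositions~\ref{prop:higher} and~\ref{prop:KdV}, and it is the only Pfaffian extension by Lemma~\ref{lem:unique}. This proves Theorem~\ref{thm:rigid}.

By Lemmas~\ref{lem:linear}, \ref{lem:soliton} and~\ref{lem:unique}, every Pfaffian change is linear, satisfies \eqref{eq:first} and has $v_1\ne0$. So it is one of the listed changes. Together with the paragraph after Proposition~\ref{prop:higher}, this proves Theorem~\ref{thm:higher}.

For KdV, the function $U$ determines $\kappa$ and $\nu$, and then $V$ determines $b_0$ and $b_1$. In terms of $\delta=b_1-\nu b_0$, equation \eqref{eq:threefold} reads
\[
2\delta^2-\kappa^2\delta=2\kappa^2b_0\,\nu .
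\]
It is linear in $\nu$ with coprime coefficients, hence irreducible. This proves Theorem~\ref{thm:KdV}. Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:orbits}. \qed

\subsection{An example}
Take $\kappa=1$ and $\nu=0$ in Theorem~\ref{thm:KdV}. Then $b_1\in\{0,\frac12\}$ and $b_0$ is arbitrary. By Remark~\ref{rem:formal}, both families apply to all formal KdV $\tau$-functions. For $b_1=0$ the change is
\[
2T_1=t_1-3b_0t_3+5b_0^2t_5-\cdots,\qquad 2T_3=t_3-5b_0t_5+\cdots,\qquad 2T_5=t_5-\cdots.
\]
In terms of the Hirota derivatives $D_m$ in the times $T_m$, we find
\[
P_0(D_{v_1},D_{v_3},D_{v_5})=P_0(D/2)+\frac{15b_0}{16}\,(D_1^4-4D_1D_3).
\]
Both summands are familiar equations of the KdV hierarchy.

\section{An application: the Gelfand--Dickey hierarchies}\label{sec:GD}

\subsection{Proof of Corollary~\ref{cor:GD}}
The first claim is part of Theorem~\ref{thm:main}. For $r=4$ we have $\eta=i$ and two admissible orbits. Put $\zeta=e^{\pi i/4}$.

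The orbit of $\omega=\frac12(e_0+e_1-e_2-e_3)$ has $\ell=2$ and $d=1$. The $e_0$-coordinate of \eqref{eq:higher} gives $T_n=\frac12c^n(1-i^n)t_n$. For $c=\zeta$ this is (a). The orbit of $\omega=\frac12(e_0-e_1+e_2-e_3)$ has $\ell=1$ and $d=2$. For $c=1$ it gives (b). \qed

\subsection{The Pfaffian form for $r=4$}
We now locate these solutions in Xie's description. We use his normalization
\[
Q_{i,0}=\frac{q_i}{\sqrt2},\qquad Q_{i,j}=\frac12q_iq_j+\sum_{k=1}^j(-1)^kq_{i+k}q_{j-k}\quad(i>j>0),
\]
and $Q_\lambda=\Pf(Q_{\lambda_i,\lambda_j})$, where $\lambda$ is padded by a zero to even length. On the big cell, his formula reads $\sum_\lambda\Pf(r_{\lambda_i\lambda_j})Q_\lambda$ for a skew-symmetric matrix $(r_{ij})_{i,j\ge0}$.

Let $\tau$ be a formal $\tau$-function of the fourth Gelfand--Dickey hierarchy, viewed as a KP $\tau$-function independent of $T_4,T_8,\dots$. Its term of lowest weight is a multiple of a Schur function $S_\lambda$, where $\lambda$ is a $4$-core, and $S_\lambda$ solves the same hierarchy \cite{DJKM2,SW}. A tilde denotes the substitution \eqref{eq:GD}(a), and $[z]=(z,z^2/2,z^3/3,\dots)$.

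\begin{proposition}
There is a strict partition $\mu$ such that $\tilde S_\lambda$ is a nonzero multiple of $Q_\mu$, and $\tilde\tau$ lies in the Schubert cell of $\mu$. If $\tau(0)=1$, the matrix $(r_{ij})$ of $\tilde\tau$ is given by
\begin{multline*}
\sqrt2\sum_{i\ge1}r_{i0}(z^i-w^i)+2\sum_{i,j\ge1}r_{ij}z^iw^j\\
=\frac{z-w}{z+w}\left(\frac{(z+w)^2\tau_{+-}\tau_{-+}-(z^2+w^2)\tau_{++}\tau_{--}}{2zw}-1\right),
\end{multline*}
where $\tau_{ab}=\tau([\zeta^{a}z]-[-\zeta^{b}w])$ for $a,b=\pm1$.
\end{proposition}

\begin{proof}
Both $\tilde\tau$ and $\tilde S_\lambda$ solve BKP, by Remark~\ref{rem:formal}. The polynomial $\tilde S_\lambda$ is nonzero, because $S_\lambda$ contains the monomial $T_1^{|\lambda|}$. It is homogeneous, so \eqref{eq:Xie} shows that it is a multiple of some $Q_\mu$. Up to a factor it is the lowest term of $\tilde\tau$, and this term determines the cell.

Now put $t_n=2(z^n+w^n)/n$. The $Q$-functions of length greater than two vanish, while
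\[
\theta(z,w)\,Q_{i,0}=\sqrt2\,(z^i-w^i),\qquad\theta(z,w)\,Q_{i,j}=2(z^iw^j-z^jw^i).
\]
So the left side of the formula is $\theta(z,w)(\tilde\tau-1)$. Since $\zeta^m+\zeta^{-m}=0$ for $m\equiv2\pmod4$, the value of $\tilde\tau$ at this point is
\[
\tau([a_1]+[a_2]-[b_1]-[b_2]),\qquad a_{1},a_2=\zeta^{\pm1}z,\qquad b_{1},b_2=-\zeta^{\pm1}w.
\]
By Fay's identity for KP, it equals
\[
\det\left(\frac{\tau([a_i]-[b_j])}{a_i-b_j}\right)\Big/\det\left(\frac1{a_i-b_j}\right).
\]
The formula follows, because $(a_1-b_1)(a_2-b_2)=(z+w)^2$ and $(a_1-b_2)(a_2-b_1)=z^2+w^2$.
\end{proof}

The proportionality of $\tilde S_\lambda$ and $Q_\mu$ says that the character $\chi^\lambda$ of the symmetric group is proportional to a spin character on elements of odd order. Fayers and McDowell \cite{FM} proved this by other methods, and they also determined $\mu$ and proved the converse. Here it appears as the homogeneous case of \eqref{eq:GD}(a). For Alexandrov's rescaling of KdV, the KP and BKP coordinates were compared by Wang and Yang \cite{WY}.

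\subsection{The two rescalings of KdV}

\begin{remark}\label{rem:four}
A change \eqref{eq:KdV} is a rescaling of the times exactly when $\nu=b_0=0$. Up to $t_n\mapsto c^nt_n$, there are two of these:
\[
T_n=\frac{t_n}2\qquad\text{and}\qquad T_n=\cos\frac{n\pi}4\;t_n .
\]
The second has $x,y=\zeta^{\pm1}p$, so $x^4=y^4$. It is the $4$-reduction of BKP, which was identified with KdV in \cite{DJKM2}. The first is Alexandrov's, and he expected it to differ from the $4$-reduction \cite{A}.

They do differ. The KdV $\tau$-function $T_1^3/3-T_3$ becomes $\frac12Q_{2,1}$ under the first and $Q_{3,0}$ under the second. In the notation of \cite{X}, the isotropic subspace of $Q_{2,1}$ contains $e_2$ but not $e_{-2}$, so it is not stable under the shift $e_i\mapsto e_{i-4}$. Thus the orbit described in \cite[Section 6]{X} belongs to the second rescaling. This does not affect the Pfaffian formula \eqref{eq:Xie}. By Theorem~\ref{thm:KdV}, the two rescalings are nevertheless members of one irreducible family.
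\end{remark}

\end{document}
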